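\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HT}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\ds}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\I}{\infty}
\newcommand{\one}{\mathbf 1}
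\newcommand{\med}{\mathrm{med}}

\title[Unconditional well-posedness for Benjamin-Ono type equations]
{Unconditional well-posedness in $H^{1/2}$ for third order Benjamin-Ono type equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that third order Benjamin-Ono type equations on the torus are unconditionally locally well-posed in $H^s$ for $s\ge1/2$, for all real values of their two coefficients. For general coefficients the known range was $s>5/2$. In general the nonlinearity is not defined below $H^{1/2}$. The Hamiltonian equations of the family are globally well-posed for $s\ge1$. The proof combines a corrected gauge transform, short time Strichartz estimates and one integration by parts in time.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for the third order Benjamin-Ono type equations
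\begin{align}
\label{BO1}
&\dt u-\ds^3u+u^2\ds u+c_1\ds(u\HT\ds u)+c_2\HT\ds(u\ds u)=0,\\
\label{BO2}
&u(0,x)=\vp(x)
\end{align}
on $\T=\R/2\pi\Z$. Here $u$ and $\vp$ take real values, $c_1$ and $c_2$ are real constants, and the Hilbert transform $\HT$ has the symbol $-i\operatorname{sgn}k$. With $D=\HT\ds$, the equation reads
\[
\dt u-\ds^3u=\ds\cN(u),\qquad \cN(u):=-\frac13u^3-c_1uDu-\frac{c_2}2D(u^2).
\]
It is Hamiltonian if $c_1=c_2$. For $c_1=c_2=\pm\sqrt3/2$ it belongs to the integrable hierarchy of the Benjamin-Ono equation
\begin{equation}\label{BO}
\dt u+\HT\ds^2u+2u\ds u=0,
\end{equation}
and for $c_1=c_2=0$ it is the modified KdV equation.

Much of the low regularity theory of \eqref{BO} rests on the gauge transform of Tao \cite{Tao}, with which Molinet \cite{Mol} reached $L^2(\T)$. Integrable methods give well-posedness for $s>-1/2$ \cite{GKT,KLV}. Unconditional uniqueness, meaning uniqueness without any auxiliary space, was studied by Kishimoto \cite{Kis} and Mosincat-Pilod \cite{MoPi}.

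For third order equations on the line, Feng-Han \cite{FH} solved the integrable equation in $H^4(\R)$, and Wan \cite{Wan} did so in $L^2(\R)$. A related Hamiltonian model was treated by Linares-Pilod-Ponce \cite{LPP} for $s\ge2$ and by Molinet-Pilod \cite{MP} for $s\ge1$.

On the torus, Tanaka \cite{Tan} used a modified energy to prove local well-posedness of \eqref{BO1} for $s>5/2$ and all $c_1,c_2$. He deduced global well-posedness for $s\ge3$ when $c_1=c_2=\sqrt3/2$. For that equation, Gassot \cite{Gas} showed by Birkhoff coordinates that the flow extends continuously to mean zero data in $H^s(\T)$, $s\ge0$. See also \cite{GH} for an explicit formula for the hierarchy. The modified KdV equation is unconditionally well-posed for $s\ge1/2$ by Kwon-Oh \cite{KO}, and for $s\ge1/3$ by Molinet-Pilod-Vento \cite{MPV}. Outside these integrable cases we know of no improvement of the range $s>5/2$.

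Our aim is to lower this range by two derivatives for all coefficients. The map $\cN$ is continuous from $H^{1/2}(\T)$ to $H^{-3/4}(\T)$, see \eqref{Nmap}. By a \emph{solution} on an interval $I$ we mean a real valued $u\in L^\I(I;H^{1/2}(\T))$ which satisfies the equation in the sense of distributions. We always take its weakly continuous representative, so that \eqref{BO2} makes sense. Let $\Pi_0f$ be the mean of $f$, and put
\begin{gather}
\ka:=\frac{c_1+c_2}3,\qquad \beta:=3\ka^2-1,\qquad b(f):=\beta\,\Pi_0(f^2)-3\ka^2(\Pi_0f)^2,\notag\\
\label{sharp}
u^\sharp(t,x):=u\Big(t,\,x-\int_0^tb(u(t'))\,dt'\Big).
\end{gather}
We prove the following theorem.

\begin{thm}\label{main}
Let $c_1,c_2\in\R$ and $R>0$. There is $T=T(R,c_1,c_2)>0$ such that the following holds for every $s\ge1/2$, where $\mathcal B:=\{\vp\in H^s(\T);\ \|\vp\|_{H^{1/2}}\le R\}$.
\begin{itemize}
\item[(i)] For each $\vp\in\mathcal B$, the problem \eqref{BO1}--\eqref{BO2} has a solution $u\in C([-T,T];H^s(\T))$.
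\item[(ii)] On any interval $I\ni0$, it has at most one solution in $L^\I(I;H^{1/2}(\T))$.
\item[(iii)] The map $\vp\mapsto u$ is continuous from $\mathcal B\subset H^s(\T)$ to $C([-T,T];H^s(\T))$. The map $\vp\mapsto u^\sharp$ is Lipschitz on every $H^s$-bounded subset of $\mathcal B$ on which the mean is constant.
\end{itemize}
\end{thm}

When $c_1\ne0$, the exponent $1/2$ is optimal in the following sense. The functions $f_n=n^{-1/2}(\cos nx+\cos(n+1)x)$ tend to $0$ uniformly and in $H^s$ for every $s<1/2$. However, $f_nDf_n\to1+\cos x$, and hence $\ds\cN(f_n)\to c_1\sin x$, in the sense of distributions. So the nonlinearity has no continuous extension to $H^s$ for $s<1/2$. This does not exclude an extension of the flow by density, as in \cite{Gas}. To our knowledge, (ii) is new for the equation of \cite{Gas} as well. We claim nothing new for $c_1=c_2=0$. Results of the same kind for fifth order KdV type equations are due to Kato-Tsugawa \cite{KT}.

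Let us describe the proof. The quadratic terms of \eqref{BO1} lose two derivatives. Let $\Pi_\pm$ be the projections to positive and negative frequencies. We pass to the unknown
\[
v=\Pi_+\Big(\ds G-\frac{2ic_1}3\,G\,\Pi_-u\Big),\qquad G=\int_0^{\ds^{-1}u}e^{i\ka y}\,dy.
\]
The first term is Tao's gauge transform. The second is a normal form correction, which removes the quadratic interaction left over by the first. These two devices were combined by Ifrim-Tataru \cite{IT} for \eqref{BO}, and by Wan \cite{Wan} for the integrable third order equation on the line. The equation for $v$ consists of cubic terms with one derivative and terms with no derivative. The translation \eqref{sharp}, of the kind used in \cite{Bou,Sta}, removes the only resonant term that loses a derivative.

As in \cite{BIT,KO}, we integrate the cubic terms by parts in time. The difficulty is that they still contain $u$, whose equation loses two derivatives. We observe that in all but one of these terms the symbol is bounded by the \emph{second} largest input frequency. In the remaining one, the derivative falls on $v$. This compensates for the loss unless all four frequencies are comparable. There we use an $L^4$ estimate for $u$ with no loss of derivatives, which we derive from the equation for $v$ by cutting time into frequency dependent intervals. Such a cutting goes back to \cite{KoTz,KK} for \eqref{BO}, and was used for unconditional uniqueness on the torus by Molinet-Tanaka \cite{MT}. At $s=1/2$, logarithmic divergences are avoided by placing the test function in $L^4$.

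Together with the conservation of the Hamiltonian, Theorem \ref{main} yields global solutions in the energy space, without integrability.

\begin{cor}\label{global}
If $c_1=c_2$, then \eqref{BO1}--\eqref{BO2} is unconditionally globally well-posed in $H^s(\T)$ for every $s\ge1$.
\end{cor}

Section 2 contains the notation, product estimates and Strichartz estimates. Section 3 treats the cubic terms. In Section 4 we derive the equation for $v$ and the {\it a priori} estimates. Theorem \ref{main} and Corollary \ref{global} are proved in Section 5.

\section{Notations, preliminaries and Strichartz estimates}

Throughout, $s\ge1/2$ and $0<T\le1$. Implicit constants may depend on $s,c_1,c_2$, but never on $T$. We give $\T$ the measure $dx/2\pi$, write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and abbreviate $L^p(0,T;Z)$ to $L^p_TZ$. The pairing $\LR{f,g}:=\Pi_0(fg)$ is bilinear. The operators $\Pi_\pm$ have the symbols $\one_{\pm k>0}$, and $f^\pm:=\Pi_\pm f$. The symbol of $\ds^{-1}$ is $\one_{k\ne0}/(ik)$.

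Dyadic numbers range over $\{1/2,1,2,4,\dots\}$. Fix an even $\chi\in C_0^\I((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k\in\Z$ put $\psi_{1/2}(k)=\one_{k=0}$, and $\psi_N(k)=\chi(k/N)-\chi(2k/N)$ if $N\ge1$. Let $P_N$ and $P_{\le N}$ have the symbols $\psi_N(k)$ and $\chi(k/N)$. We write $f_N=P_Nf$ and
\[
\|f\|_{B^\sigma_{p,r}}:=\big\|N^\sigma\|f_N\|_p\big\|_{\ell^r_N},\qquad
\|f\|_Y:=\|f\|_{H^s}+\|f\|_{B^{1/20}_{\I,1}}.
\]
The operators $\Pi_\pm$ are bounded on all these spaces. The space $Y$ is an algebra in which trigonometric polynomials are dense. By Bernstein's inequality, $H^s\cap B^s_{4,4}\subset Y$.

Functions in $B^\tau_{\I,\I}$ are pointwise multipliers of $B^\sigma_{p,r}$ when $\tau>|\sigma|$ and $1\le p,r\le\I$ (see \cite[Section 2.8.2]{Tri}; the paraproduct proof is the same on $\T$). Since $H^{s+3/4}\subset B^{s+1/4}_{\I,\I}$, we have
\begin{equation}\label{mult}
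\|gf\|_{B^\sigma_{p,r}}\lesssim\|g\|_{H^{s+3/4}}\|f\|_{B^\sigma_{p,r}}\qquad(|\sigma|\le s).
\end{equation}

\begin{lem}\label{prod}
For $\sigma\ge0$,
\begin{gather}
\label{p1}\|fDg\|_{B^{s-1}_{4/3,2}}\lesssim\|f\|_{H^s}\|g\|_{H^s},\\
\label{p2}\|fDg\|_{H^{s-1}}+\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{B^s_{4,2}}+\|f\|_{B^s_{4,2}}\|g\|_{H^s},\\
\label{p3}\|\Pi_+(gf^-)\|_{H^\sigma}+\|(1-\Pi_+)(gf^+)\|_{H^\sigma}\lesssim\|g\|_{H^{\sigma+3/4}}\|f\|_2.
\end{gather}
\end{lem}

\begin{proof}
The bound for $fg$ is the usual product estimate, because $B^s_{4,2}\subset B^0_{\I,1}\subset L^\I$. Write $fDg=\sum f_{N_1}Dg_{N_2}$. When $N_1$ and $N_2$ are not comparable, put the factor of higher frequency in $L^2$. Put the other in $L^4$ for \eqref{p1}, using $H^s\subset B^0_{4,1}$, and in $L^\I$ for \eqref{p2}.

When $N_1\sim N_2$, apply Bernstein's inequality at the output frequency $N$, from $L^1$ to $L^{4/3}$ for \eqref{p1} and from $L^{4/3}$ to $L^2$ for \eqref{p2}. The weighted norm of the $N$-th piece is bounded by a multiple of
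\[
N^{s-3/4}\sum_{N_1\sim N_2\gtrsim N}N_1\|f_{N_1}\|_2\|g_{N_2}\|_p\lesssim N^{1/4-s}\|f\|_{H^s}\|g\|_{B^s_{p,2}},
\]
with $p=2$ and $p=4$ respectively. This is square summable in $N$.

In \eqref{p3}, the frequency of $g$ is at least as large in modulus as that of $f$ and that of the output. So \eqref{p3} follows from Young's inequality and $\sum_{k\ne0}|k|^{-3/4}|\hat f(k)|\lesssim\|f\|_2$.
\end{proof}

\begin{defn}
Put $A(f,g):=\Pi_+(\ds^{-1}f\cdot\ds g^-)$. An \emph{expression of order zero} is a multilinear map obtained by composing finitely many times the pointwise product, $A$, $\Pi_\pm$ and $\Pi_0$.
\end{defn}

\begin{lem}\label{zero}
An $n$-linear expression of order zero is bounded from $(H^s)^n$ to $B^s_{4/3,2}$.
\end{lem}

\begin{proof}
For $0\le\theta\le1/4$ let $Z_\theta=B^s_{r(\theta),2}$, where $1/r(\theta)=1/2+\theta$. Suppose that $\theta_1+\theta_2<\theta$. For $N_2\le4N_1$, the inequalities of H\"older and Bernstein give
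\begin{align*}
\|f_{N_1}g_{N_2}\|_{r(\theta)}+\|A(f_{N_1},g_{N_2})\|_{r(\theta)}
&\lesssim\|f_{N_1}\|_{r(\theta_1)}\|g_{N_2}\|_{1/(\theta-\theta_1)}\\
&\lesssim N_2^{-(\theta-\theta_1-\theta_2)}\|f_{N_1}\|_{r(\theta_1)}\|g\|_{Z_{\theta_2}}.
\end{align*}
These pieces have frequencies $O(N_1)$ and $s>0$, so they can be summed in $Z_\theta$. For $N_2>4N_1$ we have $A(f_{N_1},g_{N_2})=0$, and the product is treated by symmetry. Thus both operations map $Z_{\theta_1}\times Z_{\theta_2}$ to $Z_\theta$. By induction, an $n$-linear expression maps $(Z_0)^n$ to $Z_{(n-1)\varepsilon}\subset Z_{1/4}$ for small $\varepsilon>0$.
\end{proof}

It follows from \eqref{p1} and Lemma \ref{zero} that
\begin{equation}\label{Nmap}
\cN:H^s\to B^{s-1}_{4/3,2}\subset H^{s-5/4}\quad\text{is Lipschitz on bounded sets.}
\end{equation}

For $a\in\R$ we set
\begin{gather*}
L:=\dt-\ds^3,\qquad L_a:=L-ia\ds^2,\\
U_a(t):=e^{t(\ds^3+ia\ds^2)},\qquad \cI_a[g](t):=\int_0^tU_a(t-t')g(t')\,dt'.
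\end{gather*}
Constants in estimates involving $a$ are uniform for $a$ in bounded sets. The next lemma is a frequency localized form of Bourgain's $L^4$ estimate \cite{Bou}.

\begin{lem}\label{L4}
If $I$ is an interval of length at most $\delta\le1$, then
\[
\|U_a(t)f_N\|_{L^4(I\times\T)}\lesssim\big(\delta+(\delta/N)^{1/2}\big)^{1/4}\|f_N\|_2.
\]
In particular, for all $\sigma\in\R$,
\begin{equation}\label{free}
\|U_a(t)f\|_{L^4_TB^\sigma_{4,2}}\lesssim T^{1/8}\|f\|_{H^\sigma},\qquad
\|\cI_a[g]\|_{L^\I_TH^\sigma}\lesssim T^{1/8}\|g\|_{L^{4/3}_TB^\sigma_{4/3,2}}.
\end{equation}
\end{lem}

\begin{proof}
For $N\le4|a|+1$, use Bernstein's inequality. Otherwise we may assume that all frequencies of $f_N$ have the same sign. Up to a unimodular factor, the $n$-th Fourier coefficient of $(U_a(t)f_N)^2$ is
\[
\sum_ke^{-it(3n+2a)(k-n/2)^2}d_{n,k},\qquad d_{n,k}=\widehat{f_N}(k)\widehat{f_N}(n-k),
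\]
and $|3n+2a|\ge N$ for every $n$ that occurs. Majorize $\one_I$ by a nonnegative function whose Fourier transform is $O(\delta)$ and is supported in $[-1/\delta,1/\delta]$. For given $k$, there are $O(1+(N\delta)^{-1/2})$ integers $k'$ with $|(k-n/2)^2-(k'-n/2)^2|\le(N\delta)^{-1}$. By Schur's test, the squared $L^2(I)$ norm of the sum above is $\lesssim(\delta+(\delta/N)^{1/2})\sum_k|d_{n,k}|^2$. Summation in $n$ gives the first claim. Minkowski's inequality and duality then give \eqref{free}.
\end{proof}

\begin{lem}\label{short}
For $p\in\{2,4\}$,
\begin{align}
\label{S1}\|f\|_{L^4_TB^{1/20}_{\I,1}}&\lesssim\|f\|_{L^\I_TH^{1/2}}+\|Lf\|_{L^\I_TB^{-3/2}_{4/3,2}},\\
\label{S2}\|f\|_{L^p_TB^s_{4,p}}&\lesssim\|f\|_{L^\I_TH^s}+\|L_af\|_{L^4_TB^{s-1}_{4/3,2}}.
\end{align}
\end{lem}

\begin{proof}
The zero mode is trivial, so let $\la\ge N\ge1$. On an interval $I$ with $|I|\le1/\la$, the constant in Lemma \ref{L4} is $O((\la N)^{-1/8})$. We apply that lemma and its dual to Duhamel's formula. Since $4/3<4$, the Christ-Kiselev lemma \cite{CK} allows us to pass from the full time integral to the retarded one. For any $t_I\in I$ we get
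\[
\|f_N\|_{L^4(I\times\T)}\lesssim(\la N)^{-1/8}\|f_N(t_I)\|_2+(\la N)^{-1/4}\|L_af_N\|_{L^{4/3}(I\times\T)}.
\]
By H\"older's inequality in time,
\[
\|f_N\|_{L^p(I;L^4)}\lesssim(\la/N)^{1/8}\la^{-1/p}\|f_N(t_I)\|_2+(\la/N)^{1/4}\la^{-1}\|L_af_N\|_{L^p(I;L^{4/3})}.
\]
Cut $[0,T]$ into intervals of length $1/\la$ and at most one shorter interval. On each of them let $t_I$ minimize $\|f_N(t)\|_2$. Summing the $p$-th powers gives
\begin{align*}
\|f_N\|_{L^p_TL^4}&\lesssim(\la/N)^{1/8}\big(\|f_N\|_{L^p_TL^2}+\la^{-1/p}\|f_N\|_{L^\I_TL^2}\big)\\
&\quad+(\la/N)^{1/4}\la^{-1}\|L_af_N\|_{L^p_TL^{4/3}}.
\end{align*}
For \eqref{S2}, take $\la=N$, multiply by $N^s$, sum in $\ell^p$, and use $\ell^2\subset\ell^p$. For \eqref{S1}, take $a=0$, $p=4$ and $\la=N^{7/3}$. Then $\|f_N\|_{L^4_TL^4}$ is bounded by $N^{-1/3}$ times the right hand side of \eqref{S1}. Bernstein's inequality costs $N^{1/4}$, and $1/20<1/3-1/4$.
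\end{proof}

\section{Trilinear estimates}

This section is devoted to the five operators
\begin{gather*}
\cT_0(f_1,f_2,f_3):=\Pi_+\big(\ds f_1\cdot(1-\Pi_0)(f_2f_3)\big),\qquad
\cT_1(f_1,f_2,f_3):=\Pi_+(\ds f_1^-\cdot f_2f_3),\\
\cT_2(f_1,f_2,f_3):=\Pi_+\big(f_1\,\ds\Pi_-(f_2f_3)\big),\qquad
\cT_3(f_1,f_2,f_3):=A\big(f_1,\ds(f_2f_3)\big),\\
\cT_4(f_1,f_2,f_3):=A(f_1,f_2Df_3).
\end{gather*}
Here the subscripts of $f_i$ and $g_i$ are labels, and frequency projections are written out. We use the norm
\[
\|f\|_X:=\|f\|_{L^\I_TH^s}+\|f\|_{L^4_TB^s_{4,4}}+\|Lf\|_{L^2_TH^{s-2}}.
\]

\begin{prop}\label{tri}
(i) For $0\le j\le4$, the operator $\cT_j$ extends continuously to $Y^3$, and
\[
\|\cT_j(f_1,f_2,f_3)\|_{B^{s-1}_{4/3,2}}\lesssim\sum_{i=1}^3\|f_i\|_Y\prod_{i'\ne i}\|f_{i'}\|_{H^s}.
\]
(ii) For $1\le j\le4$,
\[
\|\cI_a[\cT_j(f_1,f_2,f_3)]\|_{L^\I_TH^s}\lesssim T^{1/8}\|f_1\|_X\|f_2\|_X\|f_3\|_X.
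\]
The same holds for $j=0$ with $\|f_1\|_X$ replaced by $\|f_1\|_X+\|L_af_1\|_{L^4_TB^{s-1}_{4/3,2}}$.
\end{prop}

The proof needs a frequency decomposition and a lemma. On the set of $(k_0,\dots,k_3)\in\Z^4$ with $k_0+k_1+k_2+k_3=0$, put
\[
l_1=k_2+k_3,\qquad l_2=k_1+k_3,\qquad l_3=k_1+k_2.
\]
Then $k_0^3+k_1^3+k_2^3+k_3^3=-3l_1l_2l_3$. For a function $m$ on this set let
\[
\La^m(g_0,g_1,g_2,g_3):=\sum_{k_0+\dots+k_3=0}m\prod_{i=0}^3\widehat{g_i}(k_i).
\]
We have $\LR{g_0,\cT_j(g_1,g_2,g_3)}=\La^{m_j}(g_0,\dots,g_3)$, where $m_0,\dots,m_4$ are $\one_{k_0<0}$ times
\[
ik_1\one_{l_1\ne0},\qquad ik_1\one_{k_1<0},\qquad il_1\one_{l_1<0},\qquad
\frac{il_1^2}{k_1}\one_{l_1<0},\qquad\frac{l_1|k_3|}{k_1}\one_{l_1<0},
\]
respectively. The basic fact is that
\begin{equation}\label{median}
|m_j|\le2\,\med(|k_1|,|k_2|,|k_3|)\qquad(1\le j\le4),
\end{equation}
where $\med$ denotes the median. Indeed, $k_0<0$ means $k_1+l_1>0$. On the support of $m_1$ this gives $|k_1|<l_1\le2\max(|k_2|,|k_3|)$. On the supports of $m_2,m_3,m_4$ it gives $|l_1|<k_1$. Hence
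\[
|m_2|,|m_3|\le|l_1|\le\min\big(|k_1|,2\max(|k_2|,|k_3|)\big),\qquad
|m_4|\le|k_3|\le|k_2|+|l_1|\le2\max(|k_1|,|k_2|).
\]
In each case $|m_j|/2$ is bounded by two of the three numbers $|k_1|,|k_2|,|k_3|$, which is \eqref{median}.

\begin{defn}
A \emph{monomial} is a constant times a product of seven factors, one for each $\ell\in\{k_0,k_1,k_2,k_3,l_1,l_2,l_3\}$. Each factor is either $1$ or $(\epsilon_+\one_{\ell>0}+\epsilon_-\one_{\ell<0})|\ell|^d$, with $d\in\Z$ and $|\epsilon_\pm|\in\{0,1\}$. A \emph{block} is a tuple $B=(N_0,N_1,N_2,N_3,K_1,K_2,K_3)$ of dyadic numbers for which
\[
\psi_B:=\prod_{i=0}^3\psi_{N_i}(k_i)\prod_{i=1}^3\psi_{K_i}(l_i)
\]
does not vanish identically. We put $\La^m_B:=\La^{m\psi_B}$ and $|m|_B:=\sup\{|m|;\ \psi_B\ne0\}$.
\end{defn}

The $m_j$ are monomials, and only finitely many monomials will occur. Given a block, let $N_{\max}\ge N_{\med}\ge N_{\min}$ be the rearrangement of $N_1,N_2,N_3$. Let $n_1\ge n_2\ge n_3\ge n_4$ be that of $N_0,\dots,N_3$, with ties broken by the index. The indices of $n_1,n_2$ form the \emph{high pair}, and those of $n_3,n_4$ form the \emph{low pair}. We have $n_2\ge n_1/8$ and $N_0\lesssim N_{\max}$.

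Call the block, or the quadruple $(N_0,\dots,N_3)$, \emph{balanced} if $n_4>2^{-10}n_1$, and \emph{unbalanced} otherwise. Up to sign, $l_1,l_2,l_3$ are the sums of the frequency of size $n_4$ with each of the other three. In an unbalanced block, let $K$ be the $K_i$ that corresponds to the sum over the low pair. Then the other two $K_i$ are $\ge1$ and $\sim n_1$, and
\begin{equation}\label{geom}
K\lesssim n_3\le N_{\med},\qquad\text{and either}\quad n_3\sim n_4\quad\text{or}\quad n_3\sim K.
\end{equation}

\begin{lem}\label{block}
(i) For a balanced quadruple and $0\le j\le4$,
\[
|\La^{m_j}(P_{N_0}g_0,\dots,P_{N_3}g_3)|\lesssim n_1\prod_{i=0}^3\|P_{N_i}g_i\|_4.
\]
(ii) Let $B$ be unbalanced and let $m$ be a monomial. Suppose that $\sum_{i=0}^31/p_i=1+\theta\ge1$, and that the sum of $1/p_i$ over each of the two pairs is at most $1$. Then
\[
|\La^m_B(g_0,\dots,g_3)|\lesssim|m|_BK^\theta\prod_{i=0}^3\|P_{N_i}g_i\|_{p_i}.
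\]
(iii) For such $B$ and $m$, and for $p\in\{2,4\}$,
\[
|\La^m_B(g_0,\dots,g_3)|\lesssim\frac{|m|_B}{N_{\med}}K^{1/2+1/p}\cdot N_0^{-s}\|P_{N_0}g_0\|_p\prod_{i=1}^3N_i^s\|P_{N_i}g_i\|_2.
\]
(iv) For nonnegative sequences $\alpha_0,\dots,\alpha_3$,
\[
\sum_{B\ \mathrm{unbalanced}}K^{-1/4}\prod_{i=0}^3\alpha_i(N_i)\lesssim\prod_{i=0}^3\|\alpha_i\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
(i) The monomial $m_j$ has total degree one, does not involve $l_2,l_3$, and contains no negative power of $l_1$. Let the factors in $k_i$ act on $P_{N_i}g_i$ in $L^4$. Let the factor in $l_1$ act in $L^2$ on the product of the functions with indices $2$ and $3$. Since $N_i\sim n_1$ and $|l_1|\lesssim n_1$, the Cauchy-Schwarz inequality gives the claim.

(ii) Write $m\psi_B=\widetilde m\,\psi_K(l)\prod_i\psi_{N_i}(k_i)$, where $l$ is the sum over the low pair. Here $\widetilde m$ is obtained by multiplying each of the seven factors of $m$ by a smooth dyadic cutoff. For the five variables just displayed, we use the enlarged cutoffs $\psi_{N/2}+\psi_N+\psi_{2N}$ (with $\psi_{1/4}=0$). A factor of degree $d$ cut off at scale $N$ is the Fourier transform of a function with $L^1(\T)$ norm $O(N^d)$. If $|m|_B\ne0$, the product of these seven bounds is $O(|m|_B)$.

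Multiplying the symbol by $e^{-i\ell y}$ only translates one or two of the $g_i$. Therefore $\La^m_B$ is an integral, against a measure of total variation $O(|m|_B)$, of quantities $\LR{P_K(h_1h_2),h_3h_4}$. Here $h_1,h_2$ are translates of the $P_{N_i}g_i$ in the high pair, and $h_3,h_4$ are translates of those in the low pair. The inequalities of H\"older and Bernstein now give (ii).

(iii) Apply (ii) with the exponents $(p,2,2,2)$. Apply it again with the exponent at $N_{\min}$ changed to $\I$, followed by Bernstein's inequality. This gives
\[
|\La^m_B|\lesssim|m|_BK^{1/p}\min(K,N_{\min})^{1/2}\|P_{N_0}g_0\|_p\prod_{i=1}^3\|P_{N_i}g_i\|_2.
\]
By \eqref{geom}, $\min(N_0,N_{\med})\le n_3\lesssim\max(K,N_{\min})$. Since $N_0\lesssim N_1N_2N_3$ and $s\ge1/2$,
\[
\frac{N_{\med}N_0^s}{(N_1N_2N_3)^s}
\lesssim\Big(\frac{N_0N_{\med}}{N_{\max}N_{\min}}\Big)^{1/2}
\lesssim\Big(\frac{\max(K,N_{\min})}{N_{\min}}\Big)^{1/2}
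=\Big(\frac K{\min(K,N_{\min})}\Big)^{1/2}.
\]
The two displays imply (iii).

(iv) A quadruple and $K$ determine the block up to $O(1)$ choices. Fix $K$. The high pair is summed by the Cauchy-Schwarz inequality, and so is the low pair when $n_3\sim n_4$. Otherwise $n_4\le n_3\sim K$, which leaves $O(\log(4K))$ choices for the low pair. Finally, $\sum_KK^{-1/4}\log(4K)<\I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
(i) Take trigonometric polynomials $f_i$ and test against $g_0\in B^{1-s}_{4,2}$. The factor $N_0^{s-1/2}\lesssim N_{\max}^{s-1/2}$ can be moved to the input of highest frequency, which will always be measured in $L^2$. So it suffices to consider $s=1/2$. Put $\alpha_0=N_0^{1/2}\|P_{N_0}g_0\|_4$, and $\alpha_i=N_i^{1/2}\|P_{N_i}f_i\|_2$ for $i\ge1$.

A balanced quadruple contributes $O(n_1^{-1/4}\alpha_0\alpha_1\alpha_2\alpha_3)$, by Lemma \ref{block} (i) and Bernstein's inequality. For an unbalanced block we use Lemma \ref{block} (ii) with $\theta=0$ and $|m_j|_B\lesssim n_1$. If $0$ is in the high pair, take the exponents $(4,2)$ on the high pair and $(8,8)$ on the low pair. The contribution is
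\[
O\big((n_3n_4)^{-1/8}\alpha_0\alpha_1\alpha_2\alpha_3\big).
\]
If the low pair is $\{0,i\}$ and the high pair is $\{i',i''\}$, take $(2,2)$ on the high pair and $(\I,\I)$ on the low pair. The contribution is
\[
O\big((n_3n_4)^{-1/20}\alpha_0\alpha_{i'}\alpha_{i''}\|f_i\|_Y\big).
\]
Each unbalanced quadruple belongs to $O(\log(4n_3))$ blocks. We sum over the high pair by the Cauchy-Schwarz inequality, and over the low pair using the negative powers. This proves (i). It also shows that the expansion converges absolutely for $f_i\in Y$.

(ii) Normalize the three norms on the right hand side to be $1$, and write $m=m_j$. Fix $t_0\in[0,T]$. Let $\phi$ solve $L_{-a}\phi=0$, where $\phi(t_0)$ is a trigonometric polynomial of norm $1$ in $H^{-s}$. By \eqref{free},
\begin{equation}\label{test}
\|\phi\|_{L^\I_TH^{-s}}=1,\qquad\|\phi\|_{L^4_TB^{-s}_{4,2}}\lesssim T^{1/8}.
\end{equation}
By duality it is enough to show that
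\[
\LR{\phi(t_0),\cI_a[\cT_j(f_1,f_2,f_3)](t_0)}=\int_0^{t_0}\La^m(\phi,f_1,f_2,f_3)\,dt=O(T^{1/8}).
\]
Since $X\subset L^4_TY$, part (i) allows us to integrate the expansion term by term. The balanced quadruples contribute
\[
O\Big(\|\phi\|_{L^4_TB^{-s}_{4,4}}\prod_{i=1}^3\|f_i\|_{L^4_TB^s_{4,4}}\Big)=O(T^{1/8}),
\]
by Lemma \ref{block} (i), the bound $n_1^{1-2s}\lesssim1$ and H\"older's inequality.

From now on all blocks are unbalanced. Call a block \emph{exceptional} if $j=0$ and $N_1\ge2^{10}\max(N_2,N_3)$. In that case the high pair is $\{0,1\}$ and $K=K_1$. By \eqref{median}, \eqref{geom} and the formula for $m_0$,
\begin{equation}\label{size}
\frac{|m|_B}{N_{\med}}\lesssim1\ \ \text{if $B$ is not exceptional},\qquad
\frac{|m|_B}{N_{\med}}\lesssim\frac{n_1}K\ \ \text{for every $B$}.
\end{equation}

Two families of blocks are estimated directly by Lemma \ref{block} (iii) with $p=2$ and (iv). The first is $K=1/2$. Exceptional blocks give nothing here, since $m_0=0$ when $l_1=0$, and the others give $O(T)$. The second is $n_1\le T^{-1/3}$. Here the coefficient in (iii) is $\lesssim n_1\lesssim T^{-2/3}K^{-1}$, so the total is $O(T^{1/3})$.

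In the remaining blocks $K\ge1$ and $n_1>T^{-1/3}$. Thus $l_1l_2l_3\ne0$, and $m':=m/(3il_1l_2l_3)$ is a monomial with $|m'|_B\lesssim|m|_B/(n_1^2K)$. Each $\La_B^{m'}$ is a finite sum of absolutely continuous functions of $t$. With $f_0:=\phi$ we have
\begin{equation}\label{NF}
\La^m_B(f_0,\dots,f_3)=\frac d{dt}\La^{m'}_B(f_0,\dots,f_3)-\sum_{i=0}^3\La^{m'}_B(f_0,\dots,Lf_i,\dots,f_3).
\end{equation}
For the boundary terms use (iii) with $p=2$. By \eqref{size} the coefficient is $\lesssim(n_1K)^{-1}\le T^{1/3}K^{-1}$, so their sum is $O(T^{1/3})$.

Consider the $i$-th term of the last sum in \eqref{NF}. We measure $Lf_i$ in $L^2_TH^{s-2}$ if $i\ge1$, and use $L\phi=-ia\ds^2\phi$ if $i=0$. In both cases this costs a factor $N_i^2$. Whenever
\begin{equation}\label{good}
N_i^2|m'|_B\lesssim N_{\med}/K,
\end{equation}
the coefficient in (iii) with $p=4$ is $O(K^{-1/4})$. By (iv) and \eqref{test}, all such terms together contribute $O(T^{1/8})$. If $B$ is not exceptional, \eqref{good} holds for every $i$ by \eqref{size}. If $B$ is exceptional, then $|m'|_B\lesssim(N_1K)^{-1}$, and \eqref{good} holds for $i=2,3$.

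We are left with $i=0,1$ in exceptional blocks. Since $Lf_1=L_af_1+ia\ds^2f_1$ and $k_0^2-k_1^2=l_1(k_1-k_0)$, these two terms add up to
\[
ia\,\La_B^{l_1(k_1-k_0)m'}(\phi,f_1,f_2,f_3)+\La^{m'}_B(\phi,L_af_1,f_2,f_3).
\]
The first symbol is a difference of two monomials of size $\lesssim1\lesssim N_{\med}/K$, so the preceding argument applies to it. For the second term, Lemma \ref{block} (ii) with the exponents $(4,4/3,\I,\I)$ and Bernstein's inequality give the bound
\[
CK^{-1}\cdot N_0^{-s}\|P_{N_0}\phi\|_4\cdot N_1^{s-1}\|P_{N_1}L_af_1\|_{4/3}\prod_{i=2,3}N_i^s\|P_{N_i}f_i\|_2.
\]
By (iv) and \eqref{test}, its total contribution is $O(T^{1/8})$ as well.
\end{proof}

\section{Gauge transform and a priori estimates}

The functional $b$ is invariant under translations. Hence $u\mapsto u^\sharp$ is a bijection of $L^\I_TH^s$ and a homeomorphism of $C([0,T];H^s)$, and its inverse is the opposite translation. It preserves the initial value and all Sobolev norms. It turns \eqref{BO1} into
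\begin{equation}\label{ren}
Lu=\ds\cM(u),\qquad\cM(u):=\cN(u)-b(u)u.
\end{equation}
The map $\cM$ also has the property \eqref{Nmap}, and the mean of a solution is constant in time. Let $\cS(s,M,T)$ be the set of all solutions of \eqref{ren} on $[0,T]$ with $\|u\|_{L^\I_TH^s}\le M$. The goal of this section is the following proposition, which assumes no further regularity.

\begin{prop}\label{apriori}
(i) For $s\ge1/2$ and $M>0$ there are $T_0\in(0,1]$ and $C>0$ such that
\[
\|u-\tilde u\|_{L^\I_TH^s}\le C\|u(0)-\tilde u(0)\|_{H^s}
\]
whenever $T\le T_0$ and $u,\tilde u\in\cS(s,M,T)$ have the same mean.

(ii) For $R>0$ there are $M>R+1$ and $T_1\in(0,1]$ with the following property. If $T\le T_1$, $u\in\cS(1/2,M,T)$ and $\|u(0)\|_{H^{1/2}}\le R$, then $\|u\|_{L^\I_TH^{1/2}}\le M-1$.
\end{prop}

We first introduce the new unknown and prove two lemmas about it.

\begin{defn}
Let $\ga:=-2ic_1/3$. For real valued $u$ put $\mu:=\Pi_0u$, $q:=u-\mu$, $a:=3\ka\mu$, $F:=\ds^{-1}u$, and
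\[
E:=e^{i\ka F},\qquad G:=\int_0^Fe^{i\ka y}\,dy,\qquad w:=\ds G=Eq,\qquad v:=\Pi_+(w+\ga Gu^-).
\]
\end{defn}

Note that $E=1+i\ka G$, also when $\ka=0$. By their power series, $G$, $E$ and $\overline E$ are Lipschitz functions of $u$ from bounded sets of $H^\sigma$ to $H^{\sigma+1}$, for every $\sigma\ge0$. Since $\Pi_+(Eu^+)=\Pi_+w-i\ka\Pi_+(Gu^-)$, we can recover $u=\mu+2\operatorname{Re}u^+$ from
\begin{equation}\label{inv}
u^+=\overline E(v+z),\qquad z:=i\ka(1-\Pi_+)(Gu^+)-(\ga+i\ka)\Pi_+(Gu^-).
\end{equation}
By \eqref{p3}, the map $u\mapsto z$ is Lipschitz on bounded sets from $H^{s-1/4}$ to $H^s$, and from $H^s$ to $H^{s+1/4}$. Thus \eqref{inv} and \eqref{mult} show that, for $u,\tilde u$ of norm at most $M$ in $H^s$,
\begin{align}
\label{inv1}\|u\|_{H^s}&\le C(\|u\|_{H^{s-1/4}})(1+\|v\|_{H^s}),\\
\label{inv2}\|u-\tilde u\|_{H^s}&\le C(M)\big(\|v-\tilde v\|_{H^s}+\|u-\tilde u\|_{H^{s-1/4}}\big).
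\end{align}
Here $C(\cdot)$ is nondecreasing, and the constant in \eqref{inv1} does not involve $M$.

To write the equation for $v$, we set
\begin{gather*}
\rho:=\beta(1-\Pi_0)(u^2),\qquad h:=i(c_2u^2+2c_1\mu u),\\
Q:=-\tfrac13u^3+\ka^2q^3+3\ka^2\mu q^2-b(u)u-\Pi_0\cM(u),
\end{gather*}
and
\begin{align*}
\cC&:=\beta\cT_0(v,u,u)+\beta\cT_1(w,u,u)-c_1\ga\cT_4(w,u,u)\\
&\quad-i\Pi_+\big(w\,\ds\Pi_-\{\ka h+c_1\ga(u^-)^2+2a\ga u\}\big)
-iA\big(w,\ds\{\ka h+\tfrac12c_2\ga u^2+a\ga u\}\big),\\
\cR&:=i\ka\Pi_+\big(w(Q-q\rho)\big)-\ga\Pi_+\big(\rho\{\Pi_+(wu^-)+A(w,u)\}\big)\\
&\quad+\ga\Pi_+\big(u^-\{EQ-i\ka A(w,h)\}\big)-\ga A\big(w,\tfrac13u^3+b(u)u\big).
\end{align*}
Only the structure of these formulas will matter. Apart from $\beta\cT_0(v,u,u)$, the term $\cC$ is a linear combination of the $\cT_j(w,f_2,f_3)$ with $1\le j\le4$ and $f_2,f_3\in\{1,u,u^-\}$. Its coefficients are polynomials in $\mu$. The term $\cR$ is a linear combination of expressions of order zero in $u$, $w$, $E$ and the constant function $\Pi_0\cM(u)$.

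\begin{lem}\label{algebra}
Let $u$ be a real trigonometric polynomial whose coefficients are Lipschitz in $t$. Suppose that $Lu=\ds(\cM(u)+e)$ with $\Pi_0e=0$. Then
\begin{align}
\label{eqG}LG&=E\big\{(1-\Pi_0)\cM(u)-3i\ka q\ds q+\ka^2q^3\big\}+Ee,\\
\label{eqv}L_av&=\cC+\cR+\Pi_+\big\{\ds(Ee)+\ga u^-Ee+\ga G\ds e^-\big\}.
\end{align}
\end{lem}

\begin{proof}
We have $LF=(1-\Pi_0)\cM(u)+e$ and
\[
\dt G=E\dt F,\qquad\ds^2G=E(\ds q+i\ka q^2),\qquad\ds^3G=E(\ds^2q+3i\ka q\ds q-\ka^2q^3).
\]
This gives \eqref{eqG}. Since $D=-i\ds+2i\ds\Pi_-$,
\[
\cN(u)=-\tfrac13u^3+3i\ka u\ds u-2ic_1q\ds u^--\ds h^-.
\]
Moreover, $3i\ka q\ds q+ia\ds q=3i\ka u\ds u$. So the term $u\ds u$ cancels in $L_aG=LG-ia\ds^2G$, and
\begin{equation}\label{LaG}
L_aG=EQ-2ic_1w\ds u^--E\ds h^-+Ee.
\end{equation}
The Leibniz rule gives
\[
L_a(Gu^-)=u^-L_aG+GL_au^--3\ds(w\ds u^-)-2iaw\ds u^-.
\]
Because $2ic_1+3\ga=0$, the term $\ds(w\ds u^-)$ cancels in $L_av$. We obtain
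\begin{equation}\label{Lav}
L_av=\Pi_+\big\{\ds(EQ)-\ds(E\ds h^-)+\ds(Ee)+\ga u^-L_aG+\ga GL_au^--2ia\ga w\ds u^-\big\}.
\end{equation}

By the definition of $b$,
\[
\ds Q=\big(\beta u^2-3\ka^2\mu^2-b(u)\big)\ds u=\rho\,\ds u.
\]
Hence $\ds(EQ)=\rho\,\ds w+i\ka w(Q-q\rho)$. Next, $\Pi_+(G\ds f^-)=A(w,f)$ for every $f$, since $G-\ds^{-1}w$ does not depend on $x$. Therefore
\begin{align*}
\ds w&=\ds v+\ds w^--\ga\{\Pi_+(wu^-)+A(w,u)\},\\
\Pi_+\ds(E\ds h^-)&=i\ka\{\Pi_+(w\ds h^-)+A(w,\ds h)\},\\
\Pi_+(u^-L_aG)&=\Pi_+\big(u^-\{EQ-i\ka A(w,h)+Ee\}\big)-ic_1\Pi_+\big(w\,\ds((u^-)^2)\big),\\
\Pi_+(GL_au^-)&=A\big(w,\cM(u)-ia\ds u\big)+\Pi_+(G\ds e^-).
\end{align*}
In the third line we used \eqref{LaG} and $\Pi_+(u^-f)=\Pi_+(u^-f^+)$. Finally, $A(w,Df)=iA(w,\ds f)$. Inserting these identities in \eqref{Lav} gives \eqref{eqv}.
\end{proof}

The following terminology lets us estimate solutions and their differences at the same time.

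\begin{defn}
Fix $s$ and $M$. A quantity $\Phi(u)$ is \emph{controlled} in a space $Z$ if
\[
\|\Phi(u)\|_Z\le C,\qquad\|\Phi(u)-\Phi(\tilde u)\|_Z\le C\|u-\tilde u\|_{L^\I_TH^s}
\]
for all $T\le1$ and all $u,\tilde u\in\cS(s,M,T)$ with the same mean, where $C=C(s,M)$.
\end{defn}

A multilinear map which is bounded uniformly in $T$ sends controlled quantities to controlled quantities. The number $a$ is the same for $u$ and $\tilde u$, and $|a|\lesssim M$.

\begin{lem}\label{control}
Every $u\in\cS(s,M,T)$ satisfies \eqref{eqG} and \eqref{eqv} with $e=0$. The functions $1,u,u^-,w,v$ are controlled in $X$, the function $L_av$ is controlled in $L^4_TB^{s-1}_{4/3,2}$, and $\cR$ is controlled in $L^\I_TB^s_{4/3,2}$.
\end{lem}

\begin{proof}
\emph{Step 1: first bounds.} The functions $G,E,\overline E$ are controlled in $L^\I_TH^{s+1}$. The function $z$ is controlled in $L^\I_TH^{s+1/4}\subset L^\I_TB^s_{4,2}$. By \eqref{Nmap}, $Lu$ is controlled in $L^\I_TB^{s-2}_{4/3,2}$. Hence \eqref{S1} shows that $u$ is controlled in $L^\I_TH^s\cap L^4_TY$. By \eqref{mult}, so are $w$ and $v$. Proposition \ref{tri} (i) now shows that $\cC$ is controlled in $L^4_TB^{s-1}_{4/3,2}$. Lemma \ref{zero} gives the claim about $\cR$.

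\emph{Step 2: the equations.} Apply Lemma \ref{algebra} to $u^{(n)}=P_{\le n}u$, for which
\[
e=e^{(n)}=(1-\Pi_0)\big(P_{\le n}\cM(u)-\cM(u^{(n)})\big).
\]
For almost every $t$ we have $u^{(n)}\to u$ in $Y$. Then $G^{(n)}\to G$ in $H^{s+1}$, and $w^{(n)}\to w$ and $v^{(n)}\to v$ in $Y$. By the fixed time estimates used in Step 1, the terms without $e^{(n)}$ on the right of \eqref{eqG} and \eqref{eqv} converge in $B^{s-1}_{4/3,2}$. Their norms are at most $C(1+\|u(t)\|_Y)$, so they also converge as distributions in $(t,x)$. The left hand sides converge as distributions too.

Let $Y'$ be the dual of $Y$. Since $Y$ is an algebra contained in $H^{1/2}$,
\[
|\LR{fDg,\zeta}|+|\LR{D(fg),\zeta}|\lesssim\|g\|_{H^{1/2}}\|f\zeta\|_{H^{1/2}}+\|fg\|_{H^{1/2}}\|\zeta\|_{H^{1/2}}\lesssim\|f\|_Y\|g\|_Y\|\zeta\|_Y.
\]
So $\cM:Y\to Y'$ is continuous. For almost every $t$, $\cM(u)$ is thus the limit in $Y'$ of the trigonometric polynomials $\cM(u^{(n)})$. The operators $P_{\le n}$ are uniformly bounded on $Y'$, so $P_{\le n}\cM(u)\to\cM(u)$ in $Y'$ as well. Therefore
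\[
\|e^{(n)}(t)\|_{Y'}\to0,\qquad\|e^{(n)}(t)\|_{Y'}\le C(1+\|u(t)\|_Y)^2.
\]
Pair the terms containing $e^{(n)}$ with a trigonometric polynomial $\phi$. They become $\LR{e^{(n)},\zeta}$, where
\[
\zeta=E^{(n)}\phi\qquad\text{or}\qquad
\zeta=-E^{(n)}\ds\phi^-+\ga E^{(n)}\phi^-\Pi_-u^{(n)}-\ga\Pi_+(w^{(n)}\phi^-+G^{(n)}\ds\phi^-).
\]
In both cases $\|\zeta\|_Y\le C_\phi(1+\|u(t)\|_Y)$. As $u\in L^4_TY$, these terms tend to $0$ in $L^1(0,T)$ by dominated convergence. This proves \eqref{eqG} and \eqref{eqv} with $e=0$. By Step 1, the claim about $L_av$ follows.

\emph{Step 3: bounds without loss.} By \eqref{S2}, $v$ is controlled in $L^2_TB^s_{4,2}\cap L^4_TB^s_{4,4}$. By \eqref{inv} and \eqref{mult}, so are $u$, $u^-$ and $w$. Then \eqref{p2} shows that $uDu$, $D(u^2)$ and $q\ds q$ are controlled in $L^2_TH^{s-1}$. Lemma \ref{zero} gives the same for $u^3$ and $q^3$. By \eqref{ren}, \eqref{eqG} and \eqref{mult}, the functions $Lu$, $Lu^-$ and $Lw=\ds LG$ are controlled in $L^2_TH^{s-2}$. So is $Lv=L_av+ia\ds^2v$, because $B^{s-1}_{4/3,2}\subset H^{s-2}$.
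\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{control}, $v-U_a(t)v(0)=\cI_a[\cC]+\cI_a[\cR]$. Apply Proposition \ref{tri} (ii) to the first term and \eqref{free} to the second. We find that
\begin{equation}\label{c1}
T^{-1/8}\big(v-U_a(t)v(0)\big)\quad\text{is controlled in }L^\I_TH^s.
\end{equation}
By \eqref{ren}, $T^{-1}(u-u(0))$ is controlled in $L^\I_TH^{s-3}$. Interpolation with $H^s$ shows that
\begin{equation}\label{c2}
T^{-1/12}\big(u-u(0)\big)\quad\text{is controlled in }L^\I_TH^{s-1/4}.
\end{equation}
The map $u\mapsto v$ is Lipschitz on bounded sets of $H^s$, and $U_a(t)$ is an isometry. So \eqref{inv2}, \eqref{c1} and \eqref{c2} give
\[
\|u-\tilde u\|_{L^\I_TH^s}\le C(s,M)\big(\|u(0)-\tilde u(0)\|_{H^s}+T^{1/12}\|u-\tilde u\|_{L^\I_TH^s}\big).
\]
For small $T$ the last term is absorbed, which proves (i).

For (ii), take $s=1/2$ and let $M$ be arbitrary for the moment. By \eqref{c1} and \eqref{c2}, there is $T_1(M)\in(0,1]$ such that, for $T\le T_1(M)$,
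\[
\|v\|_{L^\I_TH^{1/2}}\le\|v(0)\|_{H^{1/2}}+1\le C(R),\qquad\|u\|_{L^\I_TH^{1/4}}\le R+1.
\]
Then \eqref{inv1} gives $\|u\|_{L^\I_TH^{1/2}}\le C_*(R)$, where $C_*(R)$ does not depend on $M$. We choose $M=C_*(R)+R+2$.
\end{proof}

\section{Uniqueness, persistence and continuous dependence}

We now deduce the results stated in Section 1. Higher regularity comes from the familiar device of comparing a solution with its translates.

\begin{lem}\label{persist}
Let $s\ge1/2$, $M>0$ and $T\le1$.

(i) If $u,\tilde u\in\cS(s,M,T)$ have the same mean, then
\[
\|u-\tilde u\|_{L^\I_TH^s}\le C(s,M)\|u(0)-\tilde u(0)\|_{H^s}.
\]

(ii) If $u\in\cS(1/2,M,T)$ and $\|u(0)\|_{H^s}\le M'$, then $\|u\|_{L^\I_TH^s}\le C(s,M,M')$.
\end{lem}

\begin{proof}
For (i), apply Proposition \ref{apriori} (i) on consecutive intervals of length at most $T_0$. For (ii), recall that by Plancherel's theorem, for $0<\theta<1$,
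\[
\|f\|_{H^{\sigma+\theta}}^2\sim\|f\|_{H^\sigma}^2+\int_0^1\|f(\cdot+y)-f\|_{H^\sigma}^2\,\frac{dy}{y^{1+2\theta}}.
\]
Suppose that $u$ is bounded in $L^\I_TH^\sigma$ for some $\sigma\ge1/2$. The translate $u(t,\cdot+y)$ is a solution with the same mean and the same norm. So (i) and the formula above give
\[
\|u\|_{L^\I_TH^{\sigma+\theta}}\le C(\sigma,\theta,\|u\|_{L^\I_TH^\sigma})\|u(0)\|_{H^{\sigma+\theta}}.
\]
Starting from $\sigma=1/2$, we reach $s$ in finitely many steps.
\end{proof}

For smooth data we use the following part of \cite[Theorem 1.1]{Tan}.

\begin{thm}[Tanaka]\label{smooth}
Let $\sigma>5/2$ and $\vp\in H^\sigma(\T)$. Then \eqref{BO1}--\eqref{BO2} has a unique solution in $C([-\tau,\tau];H^\sigma(\T))$, where $\tau>0$ depends only on $\sigma,c_1,c_2$ and an upper bound for $\|\vp\|_{H^\sigma}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Equations \eqref{BO1} and \eqref{ren} are invariant under $(t,x)\mapsto(-t,-x)$, so we consider only $t\ge0$. By the properties of $u\mapsto u^\sharp$, it is enough to prove the statements for \eqref{ren}. Uniqueness follows from Lemma \ref{persist} (i) with $s=1/2$, applied on consecutive intervals.

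Let $M$ and $T:=T_1$ be given by Proposition \ref{apriori} (ii). They depend only on $R,c_1,c_2$. Suppose first that $\vp\in\mathcal B$ is a trigonometric polynomial. Theorem \ref{smooth} gives a maximal solution $u\in C([0,T^*);H^{s+3})$ of \eqref{ren}, whose $H^{s+3}$ norm is unbounded if $T^*<\I$. By Proposition \ref{apriori} (ii), the continuous function $\|u(t)\|_{H^{1/2}}$ cannot reach $M$ on $[0,T]\cap[0,T^*)$. Lemma \ref{persist} (ii) then bounds $\|u(t)\|_{H^{s+3}}$ on this set, so $T^*>T$. Denote this solution on $[0,T]$ by $S\vp$.

Now let $\vp\in\mathcal B$ be arbitrary. The data $P_{\le n}\vp$ lie in $\mathcal B$, have the same mean, and converge to $\vp$ in $H^s$. By Lemma \ref{persist} (ii), the solutions $SP_{\le n}\vp$ are bounded in $C([0,T];H^s)$. By Lemma \ref{persist} (i), they form a Cauchy sequence there. By \eqref{Nmap}, the limit $S\vp$ solves \eqref{ren} with data $\vp$. This proves existence. Since $S\vp\in\cS(1/2,M,T)$, Lemma \ref{persist} also gives the Lipschitz statement in (iii).

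It remains to prove continuity when the mean varies. Let $\vp^j\to\vp^\I$ in $\mathcal B$. By the Lipschitz statement, whose constant is uniform in the mean,
\[
\sup_{j\le\I}\|S\vp^j-SP_{\le n}\vp^j\|_{L^\I_TH^s}\le C\sup_{j\le\I}\|(1-P_{\le n})\vp^j\|_{H^s}\to0\qquad(n\to\I).
\]
Fix $n$. By Lemma \ref{persist} (ii), the solutions $SP_{\le n}\vp^j$ are bounded in $L^\I_TH^{s+3}$. Hence their time derivatives are bounded in $L^\I_TH^s$. By the Arzel\`a-Ascoli theorem, they form a relatively compact subset of $C([0,T];H^s)$. Each limit point as $j\to\I$ is a solution with data $P_{\le n}\vp^\I$, and so equals $SP_{\le n}\vp^\I$ by uniqueness. Thus $SP_{\le n}\vp^j\to SP_{\le n}\vp^\I$. Together with the last display, this gives $S\vp^j\to S\vp^\I$ in $C([0,T];H^s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Let $c_1=c_2=c$. Then \eqref{BO1} is $\dt u=-\ds\nabla H(u)$, where
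\[
H(u)=\Pi_0\Big(\frac12(\ds u)^2+\frac c2u^2Du+\frac1{12}u^4\Big).
\]
Since $H$ is translation invariant, solutions in $H^4$ conserve both $H(u)$ and $\|u\|_2$. By Theorem \ref{main} (iii), so do solutions in $H^1$. The Gagliardo-Nirenberg inequality gives
\[
|\Pi_0(u^2Du)|\le\|u\|_4^2\|\ds u\|_2\lesssim\|u\|_2^{3/2}\|u\|_{H^1}^{3/2}.
\]
Hence $\|u(t)\|_{H^1}$ is bounded in terms of $\|\vp\|_{H^1}$ as long as the solution exists. The time $T$ in Theorem \ref{main} depends only on a bound for the $H^{1/2}$ norm. The local result can therefore be iterated in $H^s$ with a fixed time step.
\end{proof}

\end{document}
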